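\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}

\title{A Short Proof of the Karhunen-Lo\`eve Theorem\\ for Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Picard, Rivoirard, Roche and Panaretos proved that a centered point process can be expanded along deterministic principal measures, with uncorrelated scores and mean-square convergence in a negative Sobolev norm. We give a proof of a few lines. We define each principal measure as the covariance between the process and a score. It is then a measure by dominated convergence, and the expansion follows from Parseval's identity and one integration by parts. We use neither Mercer's theorem, nor the classical Karhunen-Lo\`eve theorem, nor functions of bounded variation, and the only hypothesis left is a second moment for the number of points. The Mercer theorem for the covariance measure follows in the same way. We also give a short proof of the same authors' spectral asymptotics for exponential Hawkes processes. It covers all stationary parameters, which answers a question they left open.

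\medskip
\noindent\textbf{MSC:} Primary 60G55; secondary 62H25, 60G57.\\
\textbf{Keywords:} Point processes, principal measures, Karhunen-Lo\`eve expansion, Hawkes processes.
\end{abstract}

\section{Introduction}

Spike trains, earthquake catalogues and marks along a genome are all recorded as finite sets of points, and are modeled by point processes \cite{DV}. When many replicates are available, one wants to summarize their differences by a few numbers per replicate. For random curves this is the role of functional Principal Component Analysis (PCA), which is usually justified by the theorems of Mercer and of Karhunen and Lo\`eve \cite{HE}. For point processes, one option is to apply functional PCA to estimated intensities \cite{WMZ}, but the object expanded is then not the observed one.

Expansions of the random measure itself are more recent. Carrizo Vergara \cite{CV} treats a large class of second-order random measures on $\mathbb R^d$, by means of a double antiderivative, a stochastic Fubini theorem and Lusin's theorem. His series converges against each bounded test function separately. Picard, Rivoirard, Roche and Panaretos \cite{PRRP} diagonalize the covariance of the cumulative mass function of a point process on $[0,1]$. Their main theorem \cite[Theorem~3.2]{PRRP} gives convergence uniformly over the unit ball of a Sobolev space. Their proof, the only one we know of, has five ingredients:
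\begin{enumerate}
\item[(a)] Mercer's theorem for the covariance kernel;
\item[(b)] an estimate of the variation of each eigenfunction over arbitrary partitions;
\item[(c)] the theorem that associates a signed measure with a function of bounded variation;
\item[(d)] the Karhunen-Lo\`eve theorem for mean-square continuous processes;
\item[(e)] an integration by parts.
\end{enumerate}

Our contribution is a proof that keeps only (e). We construct the scores $\xi_j$ first, and then define the principal measures of the process $\Pi$ by
\[
\mu_j(B)=\lambda_j^{-1/2}\,\mathrm{Cov}\big(\xi_j,\Pi(B)\big).
\]
The right-hand side is countably additive in $B$ because $\Pi$ is, and this removes (b) and (c). Step (e) needs only $\mathbb L^2$ convergence of the cumulative mass functions, so Parseval's identity replaces (a) and (d). The continuity and positivity assumptions of \cite{PRRP} disappear along the way (Theorems~\ref{thm:KL} and~\ref{thm:Mercer}). Both devices are classical. The displayed formula is the relation between loadings and scores in ordinary PCA \cite{Hotelling}, and it is implicit in any orthogonal expansion, including those of \cite{CV,PRRP}. The gain comes from taking it as the definition. The Parseval step is the usual expansion of a random element of a Hilbert space; see \cite[Chapter~7]{HE}, or \cite{Murphy} for a recent account. We write it out in full.

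The longest proof in \cite{PRRP} concerns the eigenelements of exponential Hawkes processes. It sums a Neumann series, and so requires the excitation to be weak. We replace it by a direct argument, valid for all stationary parameters (Theorem~\ref{thm:Hawkes}). The proof of the main theorem does not depend on this part.

The model is set up in Section~\ref{sec:setting}. The expansions are stated in Section~\ref{sec:KL} and the result on Hawkes processes in Section~\ref{sec:Hawkes}. Section~\ref{sec:persp} discusses extensions. Sections~\ref{sec:proofsKL} and~\ref{sec:proofsHawkes} contain the proofs; the main theorem is proved entirely in Sections~\ref{sec:proofmu} and~\ref{sec:proofKL}.

\subsection*{Notation}

Let $I=(0,1)^d$ with $d\in\{1,2\}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\mathbb L^2(I)$. For a finite signed measure $\nu$ on $[0,1]^d$, we put $\langle\varphi,\nu\rangle=\int\varphi\,d\nu$. The \emph{cumulative mass function} of $\nu$ is $F_\nu(t)=\nu([0,t])$ if $d=1$, and $F_\nu(s,t)=\nu([0,s]\times[0,t])$ if $d=2$. It determines $\nu$.

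A function whose weak derivatives of order at most $d$ belong to $\mathbb L^2(I)$ has a continuous version on $[0,1]^d$. Let $\mathcal H_0^d$ be the space of such functions that vanish on the boundary, and let
\[
\|\nu\|_{\mathcal H^{-d}}=\sup\Big\{|\langle\varphi,\nu\rangle|:\ \varphi\in\mathcal H_0^d,\ \sum_{|m|\le d}\|\partial_m\varphi\|^2\le1\Big\}.
\]
For $d=2$ one often asks the gradient to vanish on the boundary as well. This can only decrease the norm, so our bounds hold under both conventions.

\section{The signed-measure model and its covariance operator}\label{sec:setting}

Let $\Pi$ be the counting measure of a point process on $[0,1]$. Our only assumption is
\begin{equation}\label{eq:moment}
\E\big[\Pi([0,1])^2\big]<\infty.
\end{equation}
As in \cite{PRRP}, we consider the mean measure $W=\E[\Pi]$, the centered measure $\Delta=\Pi-W$, the covariance measure $C_\Delta=\E[\Pi\otimes\Pi]-W\otimes W$, and the kernel
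\[
K_\Delta(s,t)=F_{C_\Delta}(s,t)=\E[F_\Delta(s)F_\Delta(t)].
\]
The process $F_\Delta$ is right-continuous, hence jointly measurable. For every Borel set $B$,
\begin{equation}\label{eq:dom}
|\Delta(B)|\le M:=\Pi([0,1])+W([0,1]),\qquad\text{and}\qquad \E[M^2]<\infty.
\end{equation}
This bound justifies all exchanges of expectations and integrals below. In particular, the integral operator $\Gamma_\Delta$ with kernel $K_\Delta$ satisfies, for $f,g\in\mathbb L^2(0,1)$ and $t\in[0,1]$,
\begin{equation}\label{eq:Gamma}
\Gamma_\Delta f(t)=\E\big[\langle F_\Delta,f\rangle F_\Delta(t)\big],\qquad
\langle\Gamma_\Delta f,g\rangle=\E\big[\langle F_\Delta,f\rangle\langle F_\Delta,g\rangle\big].
\end{equation}
Thus $\Gamma_\Delta$ is self-adjoint and non-negative. It is compact because its kernel is bounded.

The eigenelements that appear in the statements are supplied by the spectral theorem: a compact self-adjoint operator on a separable Hilbert space has an orthonormal basis of eigenvectors \cite[Theorem~6.11]{Brezis}. Fix any such basis for $\Gamma_\Delta$. Denote by $\eta_1,\eta_2,\ldots$ its elements with positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and by $(\zeta_k)_k$ its elements with eigenvalue zero, if there are any. When $\Gamma_\Delta$ has finite rank, sums over $j$ stop at the rank. We take the version of $\eta_j$ for which $\lambda_j\eta_j(t)=\Gamma_\Delta\eta_j(t)$ at every $t\in[0,1]$. If $K_\Delta$ is continuous, this is the continuous version.

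\section{Karhunen-Lo\`eve and Mercer theorems from a covariance formula}\label{sec:KL}

We define the \emph{scores} and then the \emph{principal measures} by
\begin{equation}\label{eq:def}
\xi_j=\frac{\langle F_\Delta,\eta_j\rangle}{\sqrt{\lambda_j}},\qquad
\mu_j(B)=\frac{\E[\xi_j\Delta(B)]}{\sqrt{\lambda_j}}\quad\text{for Borel sets }B\subset[0,1].
\end{equation}
Since a measure is determined by its cumulative mass function, the next proposition shows that these are the scores and principal measures of \cite{PRRP}.

\begin{proposition}\label{prop:mu}
Under \eqref{eq:moment}, the $\xi_j$ are centered and uncorrelated, with variance one. Each $\mu_j$ is a finite signed measure, $F_{\mu_j}=\eta_j$ on $[0,1]$, and $\langle\varphi,\mu_j\rangle=-\langle\varphi',\eta_j\rangle$ for all $\varphi\in\mathcal H_0^1$. In particular, $\mu_j$ is the distributional derivative of $\eta_j$.
\end{proposition}

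The main theorem controls the remainder
\[
R_J=\Pi-W-\sum_{j=1}^J\sqrt{\lambda_j}\,\xi_j\,\mu_j .
\]

\begin{theorem}[Karhunen-Lo\`eve theorem]\label{thm:KL}
Under \eqref{eq:moment}, we have $\sum_j\lambda_j<\infty$ and
\[
\E\big[\|R_J\|_{\mathcal H^{-1}}^2\big]\le\sum_{j>J}\lambda_j\xrightarrow[J\to\infty]{}0.
\]
Moreover, $\|R_J\|_{\mathcal H^{-1}}\to0$ almost surely.
\end{theorem}

The same argument in two variables gives the expansion of the covariance measure.

\begin{theorem}[Mercer theorem]\label{thm:Mercer}
Under \eqref{eq:moment},
\[
\Big\|C_\Delta-\sum_{j=1}^J\lambda_j\,\mu_j\otimes\mu_j\Big\|_{\mathcal H^{-2}}^2\le\sum_{j>J}\lambda_j^2\xrightarrow[J\to\infty]{}0.
\]
\end{theorem}

\begin{remark}
These three statements contain Proposition~3.1, Theorem~3.2 and Theorem~3.4 of \cite{PRRP}. There it is also assumed that $K_\Delta$ is continuous and that all eigenvalues are positive.
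\end{remark}

Two other modes of convergence appear in \cite{PRRP}. Convergence against bounded test functions is obtained there by following \cite{CV}, and uniform convergence in $t$ by quoting the classical Karhunen-Lo\`eve theorem. We need neither, but both are easily recovered, because \eqref{eq:def} says that $\sqrt{\lambda_j}\mu_j(B)$ is the Fourier coefficient of $\Delta(B)$ along $\xi_j$ in $\mathbb L^2(\Omega)$.

\begin{proposition}\label{prop:other}
Assume \eqref{eq:moment} and that $K_\Delta$ is continuous. Then $\E[\langle\varphi,R_J\rangle^2]\to0$ for every bounded Borel function $\varphi$, and $\sup_{t\in[0,1]}\E[F_{R_J}(t)^2]\to0$.
\end{proposition}

\section{Eigenelements for Hawkes processes in the whole stationary range}\label{sec:Hawkes}

Let $w_0>0$ and $0<\alpha<\beta$. In this section, $\Pi$ is the restriction to $[0,1]$ of the stationary Hawkes process with conditional intensity $w_0+\sum_{T<t}\alpha e^{-\beta(t-T)}$, where $T$ runs over the points of the process. Put
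\[
\theta=\beta-\alpha,\qquad w_1=\frac{\beta w_0}{\theta},\qquad \kappa=\frac{\alpha(2\beta-\alpha)}{2\theta},\qquad
Af(t)=\kappa\int_0^1e^{-\theta|t-s|}f(s)\,ds .
\]
The only fact we use about this process is its covariance, computed by Hawkes \cite{Hawkes} (see also \cite{GZ}): for bounded Borel functions $\varphi$ and $\psi$,
\begin{equation}\label{eq:covH}
\E\big[\langle\varphi,\Delta\rangle\langle\psi,\Delta\rangle\big]=w_1\langle(\Id+A)\varphi,\psi\rangle .
\end{equation}
In particular, \eqref{eq:moment} holds and $K_\Delta$ is continuous. We compare the eigenfunctions with the classical orthonormal basis of $\mathbb L^2(0,1)$ given by
\[
e_k(t)=\sqrt2\sin(\omega_kt),\qquad\omega_k=(k-\tfrac12)\pi,\qquad k\ge1 .
\]

\begin{theorem}\label{thm:Hawkes}
For all $0<\alpha<\beta$, the operator $\Gamma_\Delta$ is injective and its eigenvalues are simple. The function $H_j(t)=\int_t^1F_{\mu_j}(s)\,ds$ solves
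\begin{equation}\label{eq:system}
-\lambda_jH_j''=w_1(H_j+AH_j),\qquad H_j(1)=H_j'(0)=0 .
\end{equation}
For a suitable choice of the signs of the $\eta_j$, there is a constant $C=C(w_0,\alpha,\beta)$ such that, for all $j\ge1$,
\[
\Big|\lambda_j-\frac{w_1}{\omega_j^2}\Big|\le\frac{C}{j^4},\qquad
\sup_{t\in[0,1]}\big|F_{\mu_j}(t)-e_j(t)\big|\le\frac Cj .
\]
\end{theorem}

Theorem~4.10 of \cite{PRRP} gives simplicity and these bounds under the condition
\[
2\kappa\Big(2+\frac{3-2e^{-\theta/2}-e^{-\theta}}{\theta}\Big)<1,
\]
which forces $\alpha<1/4$. Its authors ask whether the condition is needed, and conjecture from simulations that it can be relaxed. Theorem~\ref{thm:Hawkes} shows that it can be dropped.

Reducing a covariance eigenproblem to a boundary value problem is a standard method, surveyed in \cite{NP}, and like \cite{PRRP} we use variation of constants. We apply it to $H_j+AH_j$ rather than to $H_j$. The forcing term is then small from the start, and no iteration is needed. To match the $j$th eigenfunction with the $j$th sine, we use the argument on quadratically close orthonormal systems known from Bari \cite{Bari} and Birkhoff and Rota \cite{BR}, which we reprove.

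\section{Perspectives}\label{sec:persp}

The proof of Theorem~\ref{thm:KL} does not use that $\Pi$ is integer-valued, and it uses the dimension only in the integration by parts \eqref{eq:ibp}. On $[0,1]^d$, put $F_\nu(t)=\nu([0,t_1]\times\cdots\times[0,t_d])$. For smooth $\varphi$ with compact support in $(0,1)^d$, Fubini's theorem gives $\langle\varphi,\nu\rangle=(-1)^d\langle\partial_1\cdots\partial_d\varphi,F_\nu\rangle$. The same lines therefore construct principal measures for spatial point patterns, and prove the bound of Theorem~\ref{thm:KL} in the usual Sobolev norm of order $-d$. This provides the expansion for the spatial extension proposed in \cite{PRRP}. Estimation in that setting is not addressed here. For Hawkes processes, our proof that the eigenvalues are simple relies on the exponential form of the excitation, and we do not know which other forms have this property.

\section{Proofs of Section~\ref{sec:KL}}\label{sec:proofsKL}

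\subsection{Proof of Proposition~\ref{prop:mu}}\label{sec:proofmu}

The $\xi_j$ are centered because $F_\Delta$ is, and \eqref{eq:Gamma} gives
$\E[\xi_j\xi_k]=\langle\Gamma_\Delta\eta_j,\eta_k\rangle/\sqrt{\lambda_j\lambda_k}=\mathbf 1_{\{j=k\}}$.
By \eqref{eq:dom}, all the variables $\xi_j\Delta(B)$ are dominated by the integrable variable $|\xi_j|M$. So $\mu_j$ is finite, and it is countably additive by dominated convergence. By \eqref{eq:Gamma} again,
\[
F_{\mu_j}(t)=\lambda_j^{-1}\E\big[\langle F_\Delta,\eta_j\rangle F_\Delta(t)\big]=\lambda_j^{-1}\Gamma_\Delta\eta_j(t)=\eta_j(t),\qquad t\in[0,1].
\]
Finally, any $\varphi\in\mathcal H_0^1$ satisfies $\varphi(s)=-\int_s^1\varphi'(t)\,dt$. Integrating against a finite signed measure $\nu$ and using Fubini's theorem, we get
\begin{equation}\label{eq:ibp}
\langle\varphi,\nu\rangle=-\langle\varphi',F_\nu\rangle .
\end{equation}
The choice $\nu=\mu_j$ gives the last assertion.\qed

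\subsection{Proof of Theorem~\ref{thm:KL}}\label{sec:proofKL}

The coefficient of $F_\Delta$ along $\eta_j$ is $\sqrt{\lambda_j}\xi_j$. Its coefficients along the $\zeta_k$ vanish almost surely, since $\E[\langle F_\Delta,\zeta_k\rangle^2]=\langle\Gamma_\Delta\zeta_k,\zeta_k\rangle=0$. We use in turn \eqref{eq:ibp} with the Cauchy-Schwarz inequality, the identity $F_{\mu_j}=\eta_j$, and Parseval's identity. Almost surely, for all $J\ge0$,
\[
\|R_J\|_{\mathcal H^{-1}}^2\le\|F_{R_J}\|^2=\Big\|F_\Delta-\sum_{j=1}^J\sqrt{\lambda_j}\,\xi_j\eta_j\Big\|^2=\sum_{j>J}\lambda_j\xi_j^2 .
\]
The right-hand side has expectation $\sum_{j>J}\lambda_j$. For $J=0$ it equals $\|F_\Delta\|^2\le M^2$. Hence $\sum_j\lambda_j\le\E[M^2]<\infty$, and $\sum_j\lambda_j\xi_j^2<\infty$ almost surely. The tails of both series tend to zero.\qed

\subsection{Proof of Theorem~\ref{thm:Mercer}}

For $\varphi$ smooth on $[0,1]^2$,
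\[
\int_{[s,1]\times[t,1]}\partial_1\partial_2\varphi=\varphi(s,t)-\varphi(s,1)-\varphi(1,t)+\varphi(1,1).
\]
Smooth functions are dense in the Sobolev space of order two on the square, and convergence in that space implies uniform convergence \cite[Chapter~9]{Brezis}. The identity therefore holds for $\varphi\in\mathcal H_0^2$, where its last three terms vanish. Integrating against a finite signed measure $\nu$ gives $\langle\varphi,\nu\rangle=\langle\partial_1\partial_2\varphi,F_\nu\rangle$, so that $\|\nu\|_{\mathcal H^{-2}}\le\|F_\nu\|$.

Take $\nu=C_\Delta-\sum_{j\le J}\lambda_j\mu_j\otimes\mu_j$. Then $F_\nu(s,t)=K_\Delta(s,t)-\sum_{j\le J}\lambda_j\eta_j(s)\eta_j(t)$. The products $f(s)g(t)$, with $f$ and $g$ in our eigenbasis, form an orthonormal basis of $\mathbb L^2((0,1)^2)$. The coefficient of $K_\Delta$ along such a product is $\langle\Gamma_\Delta f,g\rangle$, which equals $\lambda_j$ if $f=g=\eta_j$ and zero otherwise. By Parseval's identity, $\|F_\nu\|^2=\sum_{j>J}\lambda_j^2\to0$.\qed

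\subsection{Proof of Proposition~\ref{prop:other}}

Let $U\in\mathbb L^2(\Omega)$. As in Section~\ref{sec:proofmu}, $\nu_U(B)=\E[U\Delta(B)]$ defines a finite signed measure. Uniform approximation by simple functions gives $\langle\varphi,\nu_U\rangle=\E[U\langle\varphi,\Delta\rangle]$ for bounded Borel $\varphi$. Since $K_\Delta$ is continuous, $F_\Delta$ is mean-square continuous, and so $F_{\nu_U}$ is continuous.

Suppose that $U$ is orthogonal to all the $\xi_j$. Then $\langle F_{\nu_U},f\rangle=\E[U\langle F_\Delta,f\rangle]=0$ for every $f$ in the eigenbasis. Hence $F_{\nu_U}=0$ and $\nu_U=0$, so $U$ is orthogonal to $\langle\varphi,\Delta\rangle$. It follows that $\langle\varphi,\Delta\rangle$ lies in the closed span of the orthonormal system $(\xi_j)$. Its coefficients are $\langle\varphi,\nu_{\xi_j}\rangle=\sqrt{\lambda_j}\langle\varphi,\mu_j\rangle$, which proves the first claim.

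For $\varphi=\mathbf 1_{[0,t]}$, we find that $\E[F_{R_J}(t)^2]=K_\Delta(t,t)-\sum_{j\le J}\lambda_j\eta_j(t)^2$ decreases to zero for every $t$. These functions are continuous, so the convergence is uniform by Dini's theorem.\qed

\section{Proofs of Section~\ref{sec:Hawkes}}\label{sec:proofsHawkes}

\subsection{Proof of Theorem~\ref{thm:Hawkes}}

Let $Vf(t)=\int_0^tf$, with adjoint $V^*f(t)=\int_t^1f$. By Fubini's theorem, $\langle F_\Delta,f\rangle=\langle V^*f,\Delta\rangle$. So \eqref{eq:Gamma} and \eqref{eq:covH} give
\[
\Gamma_\Delta=w_1V(\Id+A)V^* .
\]
The operator $A$ is self-adjoint and non-negative, because $e^{-\theta|t|}$ has a positive Fourier transform. As $V^*$ is injective, so is $\Gamma_\Delta$, and $(\eta_j)_{j\ge1}$ is an orthonormal basis.

Let $\eta$ be a unit eigenfunction with eigenvalue $\lambda$, and put
\[
\rho=\sqrt{w_1/\lambda},\qquad y=V^*\eta,\qquad z=Ay,\qquad u=y+z .
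\]
The eigenvalue equation reads $\eta=\rho^2Vu$. Therefore
\begin{equation}\label{eq:y}
y'=-\eta,\qquad y''=-\eta'=-\rho^2u,\qquad y(1)=y'(0)=0,
\end{equation}
which proves \eqref{eq:system}. Differentiating $z(t)=\kappa\int_0^te^{-\theta(t-s)}y(s)\,ds+\kappa\int_t^1e^{-\theta(s-t)}y(s)\,ds$ gives $|z'|\le\kappa\theta\|y\|$ and
\begin{equation}\label{eq:z}
z''=\theta^2z-2\kappa\theta y,\qquad z'(0)=\theta z(0),\qquad z'(1)=-\theta z(1).
\end{equation}

\paragraph{Step 1: the eigenvalues are simple.}
An eigenspace of dimension at least two contains a unit vector $\eta$ with $y(0)=0$. If also $z(0)=0$, then $(y,z)$ solves the linear differential system \eqref{eq:y}--\eqref{eq:z} with zero initial data, and $\eta=0$. So, changing the sign of $\eta$ if needed, we have $z(0)>0$ and $z'(0)>0$.

The condition $z'(1)=-\theta z(1)$ prevents $z'$ from being positive on all of $[0,1]$. Let $\tau$ be its first zero. We solve $y''+\rho^2y=-\rho^2z$ with $y(0)=y'(0)=0$ and integrate by parts. For $t\le\tau$, this gives
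\[
-y(t)=\rho\int_0^t\sin(\rho s)\,z(t-s)\,ds=(1-\cos\rho t)\,z(0)+\int_0^t(1-\cos\rho s)\,z'(t-s)\,ds\ \ge\ 0 .
\]
By \eqref{eq:z}, $z''>0$ on $[0,\tau]$. Then $z'(\tau)>z'(0)>0$, a contradiction.

\paragraph{Step 2: each eigenfunction is close to a sine.}
From now on, $O(\cdot)$ refers to $\rho\to\infty$ and is uniform in $t\in[0,1]$. Since $A$ is non-negative,
\[
\|y\|^2\le\langle(\Id+A)y,y\rangle=\lambda/w_1=\rho^{-2}.
\]
Hence $\sup|z|$, $\sup|z'|$ and $\|z''\|$ are all $O(\rho^{-1})$. By \eqref{eq:y}, we have $u''+\rho^2u=z''$ and $u'(0)=z'(0)$. With $a=\rho u(0)$, variation of constants gives
\[
\rho u(t)=a\cos\rho t+z'(0)\sin\rho t+\int_0^t\sin\big(\rho(t-s)\big)z''(s)\,ds .
\]
Using this formula, its derivative, and the relation $\eta=z'-u'$, we obtain
\begin{equation}\label{eq:sine}
\rho u(t)=a\cos\rho t+O(\rho^{-1}),\qquad\eta(t)=a\sin\rho t+O(\rho^{-1}).
\end{equation}
Choose the sign of $\eta$ so that $a\ge0$. Since $\|\eta\|=1$ and $\int_0^1\sin^2(\rho t)\,dt=\frac12+O(\rho^{-1})$, we have $a=\sqrt2+O(\rho^{-1})$.

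\paragraph{Step 3: the frequency is close to some $\omega_k$.}
Let $b(s)=\kappa e^{-\theta(1-s)}$ and $g=(\Id+A)^{-1}b$. The function $g$ does not depend on $\eta$. The identity $g=b-Ag$ shows first that $g$ is continuous, and then that it is continuously differentiable. By \eqref{eq:y} and \eqref{eq:sine},
\[
u(1)=z(1)=\langle b,y\rangle=\langle g,u\rangle=\rho^{-2}\langle g,\eta'\rangle=\rho^{-2}\big(g(1)\eta(1)-\langle g',\eta\rangle\big)=O(\rho^{-2}).
\]
The first part of \eqref{eq:sine} at $t=1$ now gives $\cos\rho=O(\rho^{-1})$. Write $\rho_j=\sqrt{w_1/\lambda_j}$, and let $\omega_{k(j)}$ be a positive zero of the cosine nearest to $\rho_j$. We have shown that
\begin{equation}\label{eq:close}
\rho_j=\omega_{k(j)}+O(\rho_j^{-1}),\qquad\sup_{t\in[0,1]}|\eta_j(t)-e_{k(j)}(t)|=O(\rho_j^{-1}).
\end{equation}

\paragraph{Step 4: $k(j)=j$ for large $j$.}
Since $\sum_j\rho_j^{-2}=\sum_j\lambda_j/w_1<\infty$, there is $j_0$ such that
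\[
\varepsilon:=\sum_{j\ge j_0}\|\eta_j-e_{k(j)}\|^2<1 .
\]
The sequence $(k(j))_{j\ge j_0}$ is non-decreasing, because $(\rho_j)$ increases. It is in fact strictly increasing, since $k(i)=k(j)$ with $i\ne j$ would give $2=\|\eta_i-\eta_j\|^2\le2\varepsilon$.

Let $S$ and $S'$ be the closed spans of the orthonormal systems $(\eta_j)_{j\ge j_0}$ and $(e_{k(j)})_{j\ge j_0}$. If $f\in S^\perp\cap S'$, then
\[
\|f\|^2=\sum_{j\ge j_0}\langle f,e_{k(j)}-\eta_j\rangle^2\le\varepsilon\|f\|^2,
\]
so $f=0$. Thus the orthogonal projection from $S^\perp$ to $(S')^\perp$ is injective. The same holds with $S$ and $S'$ exchanged, and hence $\dim(S')^\perp=\dim S^\perp=j_0-1$. So the increasing sequence $(k(j))_{j\ge j_0}$ omits exactly $j_0-1$ positive integers. As soon as $k(j)$ exceeds all of them, $k(j)=(j_0-1)+(j-j_0+1)=j$.

For large $j$, \eqref{eq:close} therefore gives $\sup_t|\eta_j(t)-e_j(t)|=O(j^{-1})$ and $\rho_j=\omega_j+O(j^{-1})$. The latter yields
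\[
\lambda_j=w_1\rho_j^{-2}=w_1\omega_j^{-2}+O(j^{-4}).
\]
Enlarging $C$ covers the finitely many remaining indices. Since $F_{\mu_j}=\eta_j$, the proof is complete.\qed

\end{document}
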